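\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Hom}{\on{Hom}}
\nc{\Rep}{\on{Rep}}
\nc{\KL}{\on{KL}}
\nc{\Sat}{\on{Sat}}
\nc{\Gr}{\on{Gr}}
\nc{\Fl}{\on{Fl}}
\nc{\Fr}{\on{Fr}^*}
\nc{\Av}{\on{Av}_!}
\nc{\ind}{\mathbf{ind}}
\nc{\gI}{\widehat{\mathfrak g}\text{-}\mathrm{mod}^I_{-\kappa}}
\nc{\BV}{\mathbb V}
\nc{\BW}{\mathbb W}
\nc{\BC}{\mathbb C}
\nc{\CV}{\mathcal V}
\nc{\CO}{\mathcal O}
\nc{\CK}{\mathcal K}
\nc{\CC}{\mathcal C}
\nc{\CF}{\mathcal F}
\nc{\CH}{\mathcal H}
\nc{\CP}{\mathcal P}
\nc{\sF}{\mathsf F}
\nc{\cG}{\check G}
\nc{\cB}{\check B}
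\nc{\cL}{\check\Lambda}
\nc{\cl}{{\check\lambda}}

\title[Derived Weyl modules via a Koszul complex]
{Derived Weyl modules and the Kazhdan-Lusztig equivalence:\\ a proof via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Kazhdan-Lusztig equivalence takes affine Weyl modules to quantum Weyl modules. Gaitsgory, and in
a dual form Liu, proved that the same holds for the derived Weyl modules attached to arbitrary weights.
Their arguments go through the semi-infinite intersection cohomology sheaf and the small quantum group.
We give a short proof that uses a finite Koszul complex instead. Of the two compatibilities of the
equivalence with quantum Frobenius that enter Gaitsgory's proof, we use only the first.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is being proved?}

\sssec{}

Let $G$ be a reductive group, $-\kappa$ a negative integral level, and $q$ the corresponding quantum
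parameter. The Kazhdan-Lusztig equivalence \cite{KL}
$$\sF:\KL(G,-\kappa)\simeq \Rep_q(G)$$
sends the affine Weyl module of a dominant weight to the quantum Weyl module of that weight.

\medskip

Both families extend to \emph{all} weights $\cl$, if we allow complexes:
$$\BV^\cl:=\Av(\BW^\cl) \quad\text{and}\quad \CV^\cl:=\ind(k^\cl).$$
The first object is a Wakimoto module, averaged from the Iwahori subgroup to $G(\CO)$. The second is a
character of the quantum Borel, induced to the quantum group.

\sssec{}

The principal unconditional result of \cite{Ga3}, its Theorem 9.2.8, asserts that
\begin{equation} \label{e:main}
\sF(\BV^\cl)\simeq \CV^\cl \quad \text{for every weight } \cl.
\end{equation}
By adjunction, this says that maps out of $\BW^\cl$ compute the $\cl$-component of the cohomology of the
positive part of Lusztig's quantum group. We give a new proof of \eqref{e:main}, stated below as
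Theorem \ref{t:main}.

\ssec{What was known?}

\sssec{}

There are two earlier proofs, in \cite[Sect. 10]{Ga3} and, for the dual statement at the positive level, in
\cite{Liu}. Both first solve a harder problem. They describe on the Kac-Moody side the baby Verma modules of the
small quantum group, as infinite colimits built from the semi-infinite IC sheaf of \cite{Ga2} and equipped with an action of
the dual Borel subgroup $\cB$. Then \eqref{e:main} follows by computing derived $\cB$-invariants.

\medskip

The Iwahori equivalence conjectured in \cite{Ga3} was constructed by Chen and Fu \cite{CF}. They leave its
agreement with $\sF$ as an expectation, so their theorem does not yield \eqref{e:main}.

\sssec{}

Several of our ingredients are borrowed. The idea of reducing to dominant weights by means of the
Pl\"ucker maps $\BV^{\cl+\mu}\to \Sat(V^\mu)\star\BV^\cl$ is that of \cite{Ga3}, where its abstract form is credited to Raskin.
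The Koszul complex of a highest weight vector was placed on the affine flag variety by Arkhipov and Bezrukavnikov
\cite[Sect. 3]{AB}, who prove its exactness using central sheaves and their Wakimoto filtrations.
Our Lemma \ref{l:positive} is a variant of a support estimate from their paper.

\medskip

The contribution of this note is to use that complex in place of the colimits, and to deduce its exactness from
the dominant case of \eqref{e:main}.

\ssec{How does the proof go?}

\sssec{}

Choose a regular dominant coweight $\mu$ for which $\cl+\mu$ is dominant. Let $V$ be the irreducible representation of
the dual group $\cG$ with highest weight $\mu$, and let $n=\dim V$. Contraction with a highest weight vector makes the
exterior algebra of $V^*$ into an exact complex of $\cB$-modules. After induction, it presents $\CV^\cl$ as a complex
\begin{equation} \label{e:res}
\Fr(\wedge^nV^*)\otimes \CV^{\cl+n\mu}\to \dots \to \Fr(\wedge^2V^*)\otimes \CV^{\cl+2\mu}\to \Fr(V^*)\otimes \CV^{\cl+\mu},
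\end{equation}
in which only dominant weights occur. It is enough to present $\BV^\cl$ in the same way.

\sssec{}

For this we write down a Koszul complex of perverse sheaves on the affine flag variety, which does not depend on $\cl$.
Its convolution with $\BW^0$ involves only dominant weights, so we can see on the quantum side that this convolution is exact.
A highest weight argument shows that the complex of sheaves is itself exact. Convolving it with the other Wakimoto modules
gives the desired presentations.

\medskip

All diagrams are finite, and the argument takes place in triangulated categories. It uses no semi-infinite or central sheaves,
no small quantum group, no positive level and no localization theorem. Regular and singular weights are treated alike.

\ssec{What is taken as input?}

\sssec{}  \label{sss:input}

In \cite[Sect. 9.1.5]{Ga3}, the equivalence $\sF$ comes with two properties that are not stated in \cite{KL},
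and are recorded as consequences of it. The first is that $\sF$ intertwines the actions of $\Rep(\cG)$ given by
geometric Satake and by quantum Frobenius. The second is that it matches the Pl\"ucker maps on the two sides.

\medskip

We take the first property as given, exactly as \cite{Ga3} does, and do not prove it here. We do not need the second.
The other inputs predate \cite{Ga3} and \cite{Liu}; they are stated in Sects. \ref{s:recall} and \ref{ss:orbits}.
Our method does not recover the description of baby Verma modules found in those papers.

\ssec{Plan of the paper}

In Sect. \ref{s:recall} we fix notation and state the theorem. In Sect. \ref{s:Koszul} we show that
a Koszul complex determines $\CV^\cl$. In Sect. \ref{s:geom} we construct the complex of sheaves and finish the proof.

\section{The two families of Weyl modules: recollections}  \label{s:recall}

This section lists the facts about quantum groups and Wakimoto modules that will be used.

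\ssec{Conventions}

\sssec{}

The ground field is $k=\BC$. Fix a Borel subgroup $B\subset G$, a maximal torus $T\subset B$ and the opposite unipotent subgroup $N^-$.
Put $\CO=k[\![t]\!]$ and $\CK=k(\!(t)\!)$, and let $I\subset G(\CO)$ be the preimage of $B$.
As in \cite{Ga3}, $\Lambda$ is the coweight lattice and $\cL$ is the weight lattice. The superscripts $+$ and $++$ select the dominant
and the regular dominant elements.

\medskip

The level $-\kappa$ is non-degenerate, negative and integral, and is measured from the critical one. The parameter $q$ is the
quadratic form $\exp(\pi i\,\check\kappa(\cl,\cl))$, where $\check\kappa$ is dual to $\kappa$.
We regard $\Lambda$ as a sublattice of $\cL$ via $\mu\mapsto\kappa(\mu,-)$. Each coroot then becomes a positive multiple of
the corresponding root, and $\Lambda^{++}\subset\cL^{++}$.

\medskip

We write $\cl\leq\cl'$ if $\cl'-\cl$ is a non-negative rational combination of positive roots. We use the same order on $\Lambda$.

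\sssec{}

Let $\Rep(\cG)$ be the monoidal category of finite-dimensional representations of $\cG$. A triangulated category is
\emph{linear} if $\Rep(\cG)$ acts on it by triangulated functors; we denote the action by $U\star c$. A \emph{linear functor} is
a triangulated functor of module categories. The symbol $\Hom$ stands for morphisms of degree $0$.

\ssec{The quantum side}

\sssec{}

Let $\Rep_q(G)$ be the ind-completion of the bounded derived category of finite-dimensional $\cL$-graded modules over Lusztig's quantum
group. (In \cite{Ga3} it carries the subscript ``ren''.) Define $\Rep_q(B)$ in the same way. Let
$\ind:\Rep_q(B)\to\Rep_q(G)$ be the left adjoint of restriction, and set $\CV^\cl:=\ind(k^\cl)$ for $\cl\in\cL$.

\medskip

We need two standard facts.

\begin{itemize}

\item[(Q1)] Quantum Frobenius defines exact monoidal functors $\Fr$ from representations of $\cG$ and $\cB$ to $\Rep_q(G)$ and $\Rep_q(B)$,
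respectively. They commute with restriction and preserve weight spaces. See \cite[Chapter 35]{Lu} and \cite[Sect. 1]{AG}.

\smallskip

\item[(Q2)] For $\cl\in\cL^+$, the object $\CV^\cl$ lies in the heart and is the usual Weyl module. Its weights are $\leq\cl$, and
the weight $\cl$ has multiplicity one. This is quantum Kempf vanishing, see \cite{APW,RH}.

\end{itemize}

\sssec{}

Both categories are linear, with the t-exact action $U\star M:=\Fr(U)\otimes M$. Restriction is a linear functor.
Since every $U$ has a dual, its left adjoint $\ind$ is linear too.

\ssec{The Kac-Moody side}

\sssec{}

Let $\gI$ and $\KL(G,-\kappa)$ be the (renormalized) derived categories of $I$-integrable and $G(\CO)$-integrable modules
at level $-\kappa$. Let $\Av$ be the left adjoint of the forgetful functor from the second category to the first.

\medskip

Let $\BW^\cl\in\gI$ be the Wakimoto module of highest weight $\cl$, in the convention of \cite{Ga3}. It is the module
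$\BW^1$ of \cite[Sect. 11]{FG}. Set $\BV^\cl:=\Av(\BW^\cl)$.

\medskip

Put $\Fl=G(\CK)/I$. For $\nu\in\Lambda^+$, let $j_{\nu,!}$ be the standard D-module on the orbit $It^\nu I/I\subset\Fl$.
We use two properties of Wakimoto modules.

\begin{itemize}

\item[(W1)] We have $j_{\nu,!}\star\BW^\cl\simeq\BW^{\cl+\nu}$ for all $\nu\in\Lambda^+$ and $\cl\in\cL$. See
\cite[Part III]{FG}, and \cite[Proposition 4.4]{Ar} for a version in terms of twisting functors.

\smallskip

\item[(W2)] For $\cl\in\cL^+$, the module $\BW^\cl$ is the affine Verma module of highest weight $\cl$. See \cite[Theorem 2]{Fr}.

\end{itemize}

By (W2) and the Borel-Weil-Bott theorem, $\BV^\cl$ is the usual affine Weyl module when $\cl$ is dominant.

\sssec{}

Let $\CH$ be the bounded $G(\CO)$-equivariant derived category of holonomic $(-\kappa)$-twisted D-modules on $\Fl$ with
finite-dimensional support. The level being integral, the twisting comes from a line bundle, and we will speak of the objects
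of $\CH$ as constructible complexes.

\medskip

The geometric Satake functor $\Sat$ of \cite{MV} makes $\CH$ and $\KL(G,-\kappa)$ linear, with $U\star -:=\Sat(U)\star-$.
Convolution is associative, so for every $\cl$ the functor
$$\CH\to\KL(G,-\kappa),\qquad \CF\mapsto\CF\star\BW^\cl$$
is linear.

\medskip

For $\nu\in\Lambda^{++}$ set $\CP_\nu:=\Av(j_{\nu,!})\in\CH$. On D-modules as on representations, $\Av$ is left convolution
with the dualizing sheaf of $G(\CO)/I$. Hence (W1) gives
\begin{equation} \label{e:P}
\CP_\nu\star\BW^\cl\simeq\BV^{\cl+\nu}, \qquad \nu\in\Lambda^{++},\ \cl\in\cL.
\end{equation}

\ssec{Statement of the result}

\begin{thm} \label{t:main}
Let $\sF:\KL(G,-\kappa)\to\Rep_q(G)$ be a linear functor such that $\sF(\BV^\cl)\simeq\CV^\cl$ for all $\cl\in\cL^+$.
Then $\sF(\BV^\cl)\simeq\CV^\cl$ for all $\cl\in\cL$.
\end{thm}

The Kazhdan-Lusztig equivalence is such a functor, by \cite{KL} and the first property in Sect. \ref{sss:input}.
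Thus Theorem \ref{t:main} contains \eqref{e:main}. We fix $\sF$ as in the theorem for the remainder of the paper.

\section{Koszul sequences}  \label{s:Koszul}

Here we make \eqref{e:res} precise, and show that its differentials leave no room for choice.

\ssec{Totalization}

The material of this subsection is well known, see e.g. \cite[Sect. 1]{Or}.

\sssec{}

Consider a string of morphisms $K_n\xrightarrow{d_n}\dots\xrightarrow{d_1}K_0$ in a triangulated category $\CC$.
An object $Z_{-1}$ is a \emph{totalization} of the string if there are exact triangles
$$Z_i\xrightarrow{a_i}K_i\xrightarrow{b_i}Z_{i-1},\qquad 0\leq i\leq n,$$
with $Z_n=0$ and $d_i=a_{i-1}b_i$ for $1\leq i\leq n$. Triangulated functors preserve totalizations.

\medskip

The string is \emph{acyclic} if $0$ is a totalization of it. In that case $K_0\simeq Z_0$ is a totalization of the shorter string
$K_n\to\dots\to K_1$.

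\begin{lem} \label{l:tot}
Suppose that all the $K_i$ lie in the heart of a t-structure on $\CC$.

\smallskip

\noindent{\em(a)} Any two totalizations are isomorphic. One exists if $d_id_{i+1}=0$ for all $i$.

\smallskip

\noindent{\em(b)} The string is acyclic if and only if $0\to K_n\to\dots\to K_0\to0$ is an exact complex.
\end{lem}

\begin{proof}
We build the triangles by descending induction, starting from $Z_n=0$. Each $Z_i$ lies in $\CC^{\leq0}$. Hence, for $K$ in the heart,
composition with $b_{i+1}$ embeds $\Hom(Z_i,K)$ into $\Hom(K_{i+1},K)$, with image the maps that kill $a_{i+1}$.

So there is at most one $a_i$ with $a_ib_{i+1}=d_{i+1}$, and its cone determines $(Z_{i-1},b_i)$ up to isomorphism.
Such an $a_i$ exists if $d_{i+1}a_{i+1}=0$. This is clear for $i+1=n$. Otherwise it follows from the injectivity just noted, because
$d_{i+1}a_{i+1}b_{i+2}=d_{i+1}d_{i+2}=0$. This proves (a).

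If the complex is exact, take the $Z_i$ to be its objects of cycles. Conversely, if $Z_{-1}=0$, then ascending induction gives
$Z_i\in\CC^{\geq0}$. The triangles are then short exact sequences in the heart.
\end{proof}

\ssec{Sequences in a linear category}

\sssec{}

Fix $\mu\in\Lambda^{++}$. Let $V$ be the irreducible representation of $\cG$ with highest weight $\mu$, and put $n=\dim V$ and $E_i=\wedge^iV^*$.

\medskip

A \emph{sequence} in a linear category consists of objects $c_j$ and morphisms
$$p_j:c_{j+1}\to V\star c_j,\qquad j\geq0.$$
For each $j$ it gives a string
\begin{equation} \label{e:string}
E_n\star c_{j+n}\to\dots\to E_1\star c_{j+1}\to c_j,
\end{equation}
where $d_i$ is $E_i\star p_{j+i-1}$ followed by the contraction $E_i\otimes V\to E_{i-1}$.

\medskip

We call the sequence \emph{Koszul} if all the strings \eqref{e:string} are acyclic. Linear functors take Koszul sequences to Koszul sequences.

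\sssec{}

Here is the basic example. In the derived category of $\cB$-modules take $c_j=k^{j\mu}$, with $p_j$ given by a highest weight vector $v\in V$.
The string \eqref{e:string} is the exterior algebra of $V^*$ with the differential given by contraction with $v$. It is exact since $v\neq0$.

\medskip

For $\cl\in\cL$, apply the linear functor $M\mapsto\ind(\Fr(M)\otimes k^\cl)$. We obtain a Koszul sequence in $\Rep_q(G)$ with terms
$\CV^{\cl+j\mu}$. We call it the \emph{standard sequence} of weight $\cl$.

\ssec{Recognizing the standard sequence}

\begin{prop} \label{p:recog}
Let $(c_j,p_j)$ be a sequence in $\Rep_q(G)$, and let $\cl\in\cL$.

\smallskip

\noindent{\em(a)} Suppose that $\cl$ is dominant and that $c_j\simeq\CV^{\cl+j\mu}$ for all $j\geq0$. The sequence is Koszul if and only if
all the $p_j$ are non-zero. In that case it is isomorphic to the standard sequence of weight $\cl$.

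\smallskip

\noindent{\em(b)} Suppose that $\cl+\mu$ is dominant, that $c_j\simeq\CV^{\cl+j\mu}$ for all $j\geq1$, and that the sequence is Koszul.
Then $c_0\simeq\CV^\cl$.
\end{prop}

\begin{proof}
(a) The terms of \eqref{e:string} lie in the heart. If the sequence is Koszul, then $d_1$ is a surjection onto $c_j\neq0$ by
Lemma \ref{l:tot}(b), and so $p_j\neq0$. In particular, the maps of the standard sequence are non-zero.

By adjunction,
$$\Hom(c_{j+1},V\star c_j)\simeq\Hom_{\Rep_q(B)}\bigl(k^{\cl+(j+1)\mu},\,\Fr(V)\otimes\CV^{\cl+j\mu}\bigr).$$
This space has dimension at most one, because the weight $\cl+(j+1)\mu$ occurs once in the target.
So, if all the $p_j$ are non-zero, we can rescale the isomorphisms $c_j\simeq\CV^{\cl+j\mu}$ one after another to obtain an isomorphism
with the standard sequence. The latter is Koszul.

\medskip

(b) Discard the $0$-th term from our sequence and from the standard sequence of weight $\cl$. By (a), applied to $\cl+\mu$, the remaining
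sequences are isomorphic. Hence $c_0$ and $\CV^\cl$ are totalizations of isomorphic strings
$E_n\star c_n\to\dots\to E_1\star c_1$, whose terms lie in the heart. Now apply Lemma \ref{l:tot}(a).
\end{proof}

\begin{rem}
As a check, take $G=SL_2$, identify $\cL$ with $\mathbb Z$, and let $\mu$ be the positive coroot. Then $n=3$, and the Euler characteristic of
\eqref{e:res} is
$$3(\cl+\mu+1)-3(\cl+2\mu+1)+(\cl+3\mu+1)=\cl+1,$$
in agreement with Weyl's dimension formula.
\end{rem}

\section{A Koszul sequence on the affine flag variety}  \label{s:geom}

It remains to produce Koszul sequences on the Kac-Moody side. They will all come from a single sequence in $\CH$.

\ssec{The geometric statement}

\begin{thm} \label{t:geom}
Let $\mu\in\Lambda^{++}$. For $m$ large enough, the objects $\CP_{(m+j)\mu}$, $j\geq0$, are the terms of a Koszul sequence in $\CH$.
\end{thm}

\sssec{Proof of Theorem \ref{t:main}}

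We first deduce the main theorem. Given $\cl\in\cL$, choose $\mu\in\Lambda^{++}$ such that $\cl+\mu$ is dominant. Apply the linear functor
$$\CF\mapsto\sF(\CF\star\BW^{\cl-m\mu})$$
to the sequence of Theorem \ref{t:geom}. By \eqref{e:P}, the result is a Koszul sequence with terms $c_j\simeq\sF(\BV^{\cl+j\mu})$.
For $j\geq1$ the weight $\cl+j\mu$ is dominant, so $c_j\simeq\CV^{\cl+j\mu}$. Proposition \ref{p:recog}(b) gives $\sF(\BV^\cl)\simeq\CV^\cl$. \qed

\medskip

We now prove Theorem \ref{t:geom}.

\ssec{Construction of the sequence}  \label{ss:orbits}

\sssec{}

Let $\pi:\Fl\to\Gr$ be the projection to the affine Grassmannian. For $\nu\in\Lambda^+$, let $\Gr^\nu$ be the $G(\CO)$-orbit of $t^\nu$.
Its closure is a union of orbits $\Gr^\eta$ with $\eta\leq\nu$.

\medskip

The $G(\CO)$-orbits on $\Fl$ are the $O_\nu:=G(\CO)t^\nu I/I$ for $\nu\in\Lambda$. The stabilizers are connected, so every equivariant
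local system on an orbit is constant. The embedding $i_\nu:O_\nu\to\Fl$ is affine. Indeed, on $G(\CK)$ it has the same preimage as the embedding
of an $I$-orbit into $G(\CO)\backslash G(\CK)$, and such an orbit is an affine space.

\sssec{}  \label{sss:P}

Let $\nu\in\Lambda^{++}$. Then $G(\CO)\cap t^{-\nu}G(\CO)t^\nu\subset I$, so $\pi$ maps $O_\nu$ isomorphically onto $\Gr^\nu$.
The cell $It^\nu I/I$ is open in $O_\nu$. The action map $G(\CO)\times^I(It^\nu I/I)\to O_\nu$ is a fibration whose fibers are affine
spaces of dimension $\dim G/B$. Therefore
$$\CP_\nu\simeq (i_\nu)_!\,k[\dim O_\nu].$$
Since $i_\nu$ is affine, $\CP_\nu$ is perverse.

\sssec{}

We use three standard properties of convolution on $\Gr$.

\begin{itemize}

\item[(S1)] $\Sat(V)$ is the IC sheaf of $\overline{\Gr}{}^\mu$, see \cite{MV}.

\smallskip

\item[(S2)] For dominant $\eta$ and $\nu$, the convolution map sends $\overline{\Gr}{}^\eta\,\widetilde\times\,\overline{\Gr}{}^\nu$ onto
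$\overline{\Gr}{}^{\eta+\nu}$. Its fiber over $t^{\eta+\nu}$ is the single point $[t^\eta,t^\nu]$. See \cite{MV}.

\smallskip

\item[(S3)] Right convolution with $\Sat(U)$ is t-exact on $I$-equivariant complexes on $\Gr$, see \cite[Proposition 6]{Ga1}.
By inversion on $G(\CK)$, the functor $U\star-$ is t-exact on $\CH$.

\end{itemize}

\begin{lem} \label{l:maps}
For each $j\geq1$ there is a morphism $p_j:\CP_{(j+1)\mu}\to V\star\CP_{j\mu}$ whose cone is supported over the union of the $\Gr^\eta$
with $\eta<(j+1)\mu$. The associated strings \eqref{e:string} are complexes of perverse sheaves.
\end{lem}

\begin{proof}
Put $\nu=j\mu$. By (S1) and (S2), the sheaf $V\star\CP_\nu$ is supported on $\pi^{-1}(\overline{\Gr}{}^{\mu+\nu})$. For
$x\in\pi^{-1}(t^\nu)$, its stalk at $t^\mu x$ is the tensor product of the stalk of $\Sat(V)$ at $t^\mu$ and the stalk of $\CP_\nu$ at $x$.
By Sect. \ref{sss:P}, this is a line in degree $-\dim O_{\mu+\nu}$ if $x=t^\nu I$, and is zero otherwise.

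By equivariance, $V\star\CP_\nu$ and $\CP_{\mu+\nu}$ are thus isomorphic on $\pi^{-1}(\Gr^{\mu+\nu})$. This set is open in
$\pi^{-1}(\overline{\Gr}{}^{\mu+\nu})$, and $\CP_{\mu+\nu}$ is extended by zero from it. Adjunction gives $p_j$, with the required cone.

\medskip

The terms of the strings are perverse by (S3). The double contraction $E_i\otimes V\otimes V\to E_{i-2}$ factors through $E_i\otimes\wedge^2V$.
So the relation $d^2=0$ follows once we know that the composites
$$\CP_{\nu+2\mu}\to V\star V\star\CP_\nu\to(\wedge^2V)\star\CP_\nu$$
vanish. All weights of $\wedge^2V$ are $<2\mu$. By (S2), the support of the last sheaf does not meet $O_{\nu+2\mu}$, and so this sheaf
receives no non-zero morphism from $\CP_{\nu+2\mu}$.
\end{proof}

\ssec{Positive objects}

\sssec{}

For $\CF\in\CH$, let $S(\CF)$ be the finite set of $\nu\in\Lambda$ with $i_\nu^*\CF\neq0$. Call $\CF$ \emph{positive} if
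$S(\CF)\subset\Lambda^{++}$. Positive objects form a triangulated subcategory of $\CH$.

\begin{lem} \label{l:positive}
For any $U\in\Rep(\cG)$, the object $U\star\CP_{j\mu}$ is positive for all large $j$.
\end{lem}

\begin{proof}
Let $Y\subset G(\CK)$ be the preimage of the support of $\Sat(U)$. By proper base change, the stalks of $U\star\CP_{j\mu}$ vanish outside
$Yt^{j\mu}I/I$.

Put $N_a:=t^{a\mu}(I\cap N^-(\CK))t^{-a\mu}$. As $\mu$ is regular dominant, these groups increase with $a$ and exhaust $N^-(\CK)$.
By the Iwasawa decomposition, the sets $G(\CO)t^\epsilon N_a$, for $\epsilon\in\Lambda$ and $a\geq0$, cover $G(\CK)$.
They cut out a countable cover of the complex variety $G(\CO)\backslash Y$ by constructible subsets, and any such cover has a finite subcover.
Hence there are an integer $a$ and a finite set $A\subset\Lambda$ with $Y\subset\bigcup_{\epsilon\in A}G(\CO)t^\epsilon N_a$.

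For $j\geq a$ we have $N_at^{j\mu}\subset N_jt^{j\mu}\subset t^{j\mu}I$. It follows that $S(U\star\CP_{j\mu})\subset A+j\mu$, and this set
lies in $\Lambda^{++}$ when $j$ is large.
\end{proof}

\sssec{}

Consider the linear functor
$$\Phi:\CH\to\Rep_q(G),\qquad \Phi(\CF):=\sF(\CF\star\BW^0).$$
By \eqref{e:P} and the hypothesis on $\sF$, we have $\Phi(\CP_\eta)\simeq\CV^\eta$ for $\eta\in\Lambda^{++}$.
Let $\Phi_\nu(\CF)$ denote the weight $\nu$ component of $\Phi(\CF)$. It is a complex of vector spaces.

\begin{lem} \label{l:detect}
Let $\CF$ be positive, and let $\nu\in\Lambda^{++}$. Suppose that $S(\CF)$ contains no element $>\nu$. Then $\Phi_\nu(\CF)\neq0$ if and only if
$\nu\in S(\CF)$. In particular, $\Phi$ kills no non-zero positive object.
\end{lem}

\begin{proof}
The orbit stratification exhibits $\CF$ as an iterated extension of the objects $\CF_\eta:=(i_\eta)_!\,i_\eta^*\CF$, one for each $\eta\in S(\CF)$.
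The canonical truncations of $i_\eta^*\CF$ give a finite filtration of $\CF_\eta$ with graded pieces $\CP_\eta^{\oplus r(\eta,a)}[-a]$,
one for each degree $a$. For a given $\eta\in S(\CF)$, the integers $r(\eta,a)$ are not all zero.

By (Q2), we have $\Phi_\nu(\CP_\eta)=0$ for every $\eta\in S(\CF)$ other than $\nu$, while $\Phi_\nu(\CP_\nu)$ is $k$ in degree $0$.
So $\Phi_\nu(\CF)=0$ if $\nu\notin S(\CF)$. If $\nu\in S(\CF)$, then $\Phi_\nu(\CF)\simeq\Phi_\nu(\CF_\nu)$, and induction on the truncations shows
that its $a$-th cohomology has dimension $r(\nu,a)$.

For the last assertion, take $\nu$ to be a maximal element of $S(\CF)$.
\end{proof}

\ssec{Proof of Theorem \ref{t:geom}}

\sssec{}

By Lemma \ref{l:positive}, we can choose $m\geq1$ so that $V\star\CP_{j\mu}$ and all the $E_i\star\CP_{j\mu}$ are positive for $j\geq m$.
Consider the sequence $(\CP_{j\mu},p_j)_{j\geq m}$ of Lemma \ref{l:maps}. We first show that its image under $\Phi$ is Koszul.

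\medskip

For $j\geq m$, the cone $C_j$ of $p_j$ is positive, and all elements of $S(C_j)$ are $<(j+1)\mu$. By Lemma \ref{l:detect}, the map
$\Phi_{(j+1)\mu}(p_j)$ is an isomorphism. Its source is a line, so $\Phi(p_j)\neq0$. Since $\Phi(\CP_{j\mu})\simeq\CV^{j\mu}$,
Proposition \ref{p:recog}(a), with $\cl=m\mu$, shows that the image sequence is Koszul.

\sssec{}

Now take any one of the strings \eqref{e:string} of our sequence in $\CH$. By Lemmas \ref{l:maps} and \ref{l:tot}(a), it has a totalization $Z$.
The object $Z$ is positive, because the terms of the string are.

\medskip

The object $\Phi(Z)$ is a totalization of an acyclic string with terms in the heart of $\Rep_q(G)$. So $\Phi(Z)=0$ by Lemma \ref{l:tot}(a), and
$Z=0$ by Lemma \ref{l:detect}. Thus every string is acyclic, which proves the theorem. \qed

\begin{rem}
We have worked at an integral level, as \cite{Ga3} does. At a negative rational level, $\cG$ is replaced by the metaplectic dual group and $\Lambda$
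by its weight lattice. Only the orbits $O_\nu$ with $\nu$ in that lattice carry twisted equivariant local systems, each having one irreducible such
system, of rank one. Given the inputs (Q), (W) and (S) at that level, the argument applies with these substitutions.
\end{rem}

\begin{thebibliography}{APW}

\bibitem[APW]{APW} H.~H.~Andersen, P.~Polo and K.~Wen, {\it Representations of quantum algebras}, Invent. Math. {\bf 104} (1991), 1--59.

\bibitem[Ar]{Ar} T.~Arakawa, {\it Two-sided BGG resolutions of admissible representations}, Represent. Theory {\bf 18} (2014), 183--222.

\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, {\it Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. {\bf 170} (2009), 135--183.

\bibitem[AG]{AG} S.~Arkhipov and D.~Gaitsgory, {\it Another realization of the category of modules over the small quantum group}, Adv. Math. {\bf 173} (2003), 114--143.

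\bibitem[CF]{CF} L.~Chen and Y.~Fu, {\it An extension of the Kazhdan-Lusztig equivalence}, arXiv:2111.14606.

\bibitem[Fr]{Fr} E.~Frenkel, {\it Determinant formulas for the free field representations of the Virasoro and Kac-Moody algebras}, Phys. Lett. B {\bf 286} (1992), 71--77.

\bibitem[FG]{FG} E.~Frenkel and D.~Gaitsgory, {\it Local geometric Langlands correspondence and affine Kac-Moody algebras},
in: Algebraic geometry and number theory, Progr. Math. {\bf 253} (2006), 69--260.

\bibitem[Ga1]{Ga1} D.~Gaitsgory, {\it Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. {\bf 144} (2001), 253--280.

\bibitem[Ga2]{Ga2} D.~Gaitsgory, {\it The semi-infinite intersection cohomology sheaf}, Adv. Math. {\bf 327} (2018), 789--868.

\bibitem[Ga3]{Ga3} D.~Gaitsgory, {\it A conjectural extension of the Kazhdan-Lusztig equivalence}, arXiv:1810.09054.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, {\it Tensor structures arising from affine Lie algebras, I--IV}, J. Amer. Math. Soc. {\bf 6} (1993), 905--1011,
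and {\bf 7} (1994), 335--453.

\bibitem[Liu]{Liu} C.-C.~Liu, {\it Semi-infinite cohomology and Kazhdan-Lusztig equivalence at positive level}, arXiv:1807.01773.

\bibitem[Lu]{Lu} G.~Lusztig, {\it Introduction to quantum groups}, Progr. Math. {\bf 110}, Birkh\"auser (1993).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, {\it Geometric Langlands duality and representations of algebraic groups over commutative rings},
Ann. of Math. {\bf 166} (2007), 95--143.

\bibitem[Or]{Or} D.~Orlov, {\it Equivalences of derived categories and K3 surfaces}, J. Math. Sci. {\bf 84} (1997), 1361--1381.

\bibitem[RH]{RH} S.~Ryom-Hansen, {\it A $q$-analogue of Kempf's vanishing theorem}, Mosc. Math. J. {\bf 3} (2003), 173--187.

\end{thebibliography}

\end{document}
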